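\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pto}{\stackrel{p}{\longrightarrow}}

\begin{document}

\title{\textbf{Subvector Inference for Moment Inequalities with a Degrees-of-Freedom Correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Estimating $d$ nuisance parameters lowers the degrees of freedom of a chi-square test from $k$ to $k-d$. Bonferroni tests of $k$ moment inequalities have had no comparable correction. This paper shows that one is available for every correlation matrix and every Jacobian of rank $d$. We derive a closed-form critical value that depends only on $k-d$. At the 5\% level its worst-case rejection probability lies between 4.5\% and 5\%, whatever the dimensions. The result leads to a subvector test for smooth nonlinear models that requires no simulation. The test is uniformly valid without constraint qualifications, rank conditions, or a nonsingular covariance matrix, and it attains the local power envelope at regular boundary points. (JEL: C12, C14)
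\end{abstract}

\noindent KEY WORDS: Bonferroni Inequality, Constraint Qualifications, Moment Inequalities, Partial Identification, Subvector Inference.

\section{Introduction}

Moment inequalities are a standard description of what data reveal about a partially identified model. Researchers typically report results for one parameter at a time. For each candidate value of that parameter, they must test whether some value of the remaining $d$ parameters satisfies all $k$ inequalities. The difficult step is to account for the search over these nuisance parameters when choosing a critical value.

For quadratic statistics in models with equalities, one subtracts $d$ degrees of freedom. In homoskedastic instrumental variable regressions this remains correct under weak identification (Guggenberger, Kleibergen, Mavroeidis, and Chen, 2012). For inequalities, a leading statistic is the largest $t$-ratio. Its analytic critical values are of the Bonferroni type and count all selected inequalities, regardless of how many nuisance parameters were fitted; see Chernozhukov, Chetverikov, and Kato (2019) and Belloni, Bugni, and Chernozhukov (2018). It is not evident that the count can be lowered. Eliminating the nuisance parameters can turn $k$ inequalities into exponentially many.

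This paper answers the question of what the correct count is. It makes four contributions. First, we show that after a $d$-dimensional linear nuisance effect is profiled out, the maximum of $k$ numbers is bounded by a fixed average of maxima of at most $k-d$ of them. Second, we turn this bound into a Gaussian critical value $c_{k-d}$ that is valid for all designs and correlations. The ratio of its worst-case rejection probability to the level $\alpha$ tends to one as $\alpha\to0$, uniformly in the dimensions. Third, we construct a simulation-free subvector test for nonlinear models. Its uniform validity requires no condition on the geometry of the constraints, and it is efficient at regular points. Fourth, we find the smallest critical value depending only on $k-d$ that is valid when only the marginal distributions are normal.\footnote{A small gap remains under joint normality. At the 5\% level, $c_{k-d}$ is no larger than the Bonferroni value for $k-d$ tests at level 4.6\%. We do not prove that the Bonferroni value for $k-d$ tests at exactly 5\% is valid.}

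Several procedures account for nuisance parameters in other ways. Bugni, Canay, and Shi (2017) resample a profiled statistic under a minorant condition on the population criterion. Kaido, Molinari, and Stoye (2019) calibrate a projection by bootstrapping linear programs over a box of fixed radius. Kaido, Molinari, and Stoye (2022) relate the regularity conditions of this literature to constraint qualifications. Andrews, Roth, and Pakes (2023) and Cox and Shi (2023) treat nuisance parameters that enter linearly with known coefficients. Estimated coefficients in linear systems are studied by Cox, Shi, and Shimizu (2025), Bai et al.\ (2026), and Budanova and Mbakop (2026). If the coefficients and the covariance matrix are known, a critical value can of course be simulated for that particular design. That value is discontinuous in the coefficients, which is an obstacle once they are estimated. Our bound holds for all designs at once and thereby avoids the obstacle.

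The proofs draw on several earlier ideas. The extreme-point argument behind Lemma~\ref{l_avg} is the one used to decompose a quantum measurement into measurements with few outcomes; see D'Ariano, Lo Presti, and Perinotti (2005). The passage from expectations to quantiles uses Ehrhard's (1983) inequality. It adapts Kwapie\'n's (1994) proof that a convex function of a Gaussian vector has a median no larger than its mean. Moment selection and the subsequence argument follow Andrews and Soares (2010). Holding a parameter-dependent rank fixed along the subsequence is also a step in Granziera, Moon, and Schorfheide (2018).

Section~\ref{s_setup} describes the problem and gives an example. Section~\ref{s_impl} lists the steps of the test. The formal results appear in Section~\ref{s_theory} and are extended in Section~\ref{s_ext}. Section~\ref{s_num} reports critical values, and Section~\ref{s_concl} concludes. Proofs are collected in the Technical Appendix.

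Our notation is as follows. The standard normal density and distribution function are $\varphi$ and $\Phi$, with $\bar\Phi=1-\Phi$ and $z_p=\bar\Phi^{-1}(p)$. The symbol $\xi$ denotes a $N(0,1)$ variable, $\iota$ a vector of ones, and $u_+=\max\{u,0\}$. Vector inequalities hold elementwise. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. For an index set $S$, the subscript $S$ selects rows; for a correlation or diagonal matrix it selects the principal submatrix. The orthogonal projection onto a subspace $A$ is $\Pi_A$.

\section{Setup and an Example}\label{s_setup}

Let $g_P:\Delta\to\R^k$, with $\Delta\subset\R^d$, be a vector of population moments under the distribution $P$. We test
\begin{equation}\label{e_null}
H_0:\quad g_P(\delta)\le0\ \text{ for some }\delta\in\Delta .
\end{equation}
The hypothesized value of the parameter of interest is absorbed into $g_P$. Collecting the values that are not rejected gives a confidence set. An equality can be entered as two opposing inequalities.

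\subsection{The Profiled Maximum}

Locally, changing $\delta$ moves the vector of $t$-ratios along a linear subspace. For a subspace $A\subset\R^k$ and a vector $y\in\R^k$, define
\[
\eta_A(y)=\inf_{a\in A}\ \max_{i\le k}\,(y_i-a_i),\qquad m=k-\dim A .
\]
Linear programming duality gives
\begin{equation}\label{e_dual}
\eta_A(y)=\max_{x\in{\cal X}_A}x'y,\qquad {\cal X}_A=\{x\in A^\perp:\ x\ge0,\ \iota'x=1\},
\end{equation}
with $\eta_A=-\infty$ if ${\cal X}_A$ is empty. Each vertex of ${\cal X}_A$ represents an inequality that is free of nuisance parameters.

\subsection{Inequalities on a Network}

Attach a parameter $\delta_u$ to each node of a connected directed graph and an inequality $g_e+\delta_u-\delta_v\le0$ to each edge $e=(u,v)$. Revealed preference conditions for quasilinear utility have this form. Here $\eta_A(y)$ is the largest average of $y$ along a directed cycle, and $\dim A$ is the number of nodes minus one.

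Suppose first that the graph consists of $m$ cycles that share only one node. If the $t$-ratios are identical within cycles and independent across them, then $\eta_A$ is a maximum of $m$ independent normal variables. Hence no count below $k-\dim A$ can be valid for all designs.

Now take a ring of $N$ links, $q$ of which consist of two parallel edges. Then $k=N+q$ and $m=q+1$, while ${\cal X}_A$ has $2^q$ vertices. Yet
\[
\eta_A(y)=\frac1N\sum_{j=1}^N\ \max_{e\text{ in link }j}y_e ,
\]
so the maximum over exponentially many cycles is an average of very short maxima. A representation of this kind is always available as an upper bound.

\begin{lemma}\label{l_avg}
Suppose that ${\cal X}_A$ is non-empty. There are non-empty sets $I_1,\ldots,I_V\subset\{1,\ldots,k\}$ with at most $m$ elements each, and probabilities $\pi_1,\ldots,\pi_V$, all depending only on $A$, such that
\[
\eta_A(y)\le\sum_{v=1}^V\pi_v\max_{i\in I_v}y_i\qquad\text{for all }y\in\R^k .
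\]
\end{lemma}

\subsection{The Critical Value}

Fix $0<\alpha<1/2$. The normal hazard rate $\varphi/\bar\Phi$ increases strictly from zero to infinity, so a unique $\beta\in(0,1)$ solves $\varphi(z_\beta)/\beta=z_\alpha$. Define
\begin{equation}\label{e_cm}
c_m=\E\big[\xi\,\big|\,\xi>z_{\beta/m}\big]=\frac m\beta\,\varphi(z_{\beta/m})\quad\text{for }m\ge1,\qquad c_0=0 .
\end{equation}
The sequence $c_m$ is increasing, and $c_1=z_\alpha$.

Knowledge of the correlation matrix $R$ can be used to shrink this value. Subtracting an element of $A$ from $y$ leaves $\eta_A(y)$ unchanged, but it may reduce the variances of the coordinates. The smallest attainable bound on their standard deviations is
\begin{equation}\label{e_s}
s(A,R)=\min_B\ \max_{i\le k}\big\|\text{row }i\text{ of }(R^{1/2}-B)\big\| ,
\end{equation}
where $B$ ranges over the $k\times k$ matrices with columns in $A$. This is a second-order cone program, and $B=0$ shows that $s(A,R)\le1$.

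\section{Implementation}\label{s_impl}

The inputs are an estimator $\hat g(\delta)$ based on $n$ observations, its Jacobian $\hat J(\delta)$, and a positive semidefinite estimator $\hat\Sigma(\delta)$ of its asymptotic covariance matrix. Write $\hat\Sigma=\hat D\hat R\hat D$, where $\hat D$ is diagonal with positive entries and $\hat R$ is a correlation matrix. The vector of $t$-ratios is
\[
t(\delta)=\sqrt n\,\hat D^{-1}(\delta)\hat g(\delta).
\]
Choose thresholds $\kappa_n$ and $\tau_n$ and a small constant $s_0\in(0,1]$. For each $\delta$, proceed as follows.

\medskip\noindent{\bf Selecting Moments.} Let $\hat S(\delta)=\{i:t_i(\delta)\ge-\kappa_n\}$. If this set is empty, put $\hat c(\delta)=0$ and skip the next two steps.

\medskip\noindent{\bf Counting Degrees of Freedom.} Let $\hat A(\delta)$ be the span of the left singular vectors of $[\hat D^{-1}(\delta)\hat J(\delta)]_{\hat S(\delta)}$ whose singular values are at least $\tau_n$. Put $\hat m(\delta)=|\hat S(\delta)|-\dim\hat A(\delta)$.

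\medskip\noindent{\bf Computing the Critical Value.} Put
\[
\hat c(\delta)=\max\Big\{s\big(\hat A(\delta),\hat R_{\hat S(\delta)}(\delta)\big),\,s_0\Big\}\;c_{\hat m(\delta)} .
\]

\medskip\noindent The test accepts $H_0$ if and only if
\begin{equation}\label{e_test}
\max_{i\le k}t_i(\delta)\le\hat c(\delta)\quad\text{for some }\delta\in\Delta .
\end{equation}
With $s_0=1$, the test uses only the estimated variances and no correlations.

\section{Size and Power}\label{s_theory}

Section~\ref{ss_gauss} treats the Gaussian problem. Sections~\ref{ss_valid} and~\ref{ss_power} contain the large sample results, in which $k$ and $d$ are fixed.

\subsection{The Gaussian Bound}\label{ss_gauss}

\begin{theorem}\label{t_gauss}
Let $Z\sim N(0,R)$, where $R$ is any $k\times k$ correlation matrix. Let $A\subset\R^k$ be any subspace with $m=k-\dim A\ge1$.
\begin{enumerate}
\item[(i)] For every $\sigma>0$ with $\sigma\ge s(A,R)$, and in particular for $\sigma=1$,
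\[
P\{\eta_A(Z)\ge\sigma c_m\}\le\alpha .
\]
\item[(ii)] We have $c_m\le z_{\beta/(em)}$. For all $k\ge m\ge1$,
\[
1-e^{-\beta/e}\ \le\ \sup_{R,\ \dim A=k-m}P\{\eta_A(Z)>c_m\}\ \le\ \alpha ,
\]
and the ratio of the two bounds tends to one as $\alpha\to0$.
\end{enumerate}
\end{theorem}

Neither bound in part (ii) depends on $k$ or $m$. For $\alpha=0.05$ they are $0.0451$ and $0.05$.

\subsection{Uniform Validity}\label{ss_valid}

\begin{assumption}\label{a_tune}
$\tau_n\to0$, $n^{1/4}\tau_n\to\infty$, $\kappa_n\tau_n\to\infty$, and $\kappa_n/\sqrt n\to0$.
\end{assumption}

One admissible choice is $\kappa_n=\ln n$ and $\tau_n=(\ln n)^{-1/2}$. The next assumption concerns a sequence $(P_n,\delta_n)$. Let ${\cal B}_n$ be the ball of radius $n^{-1/4}$ around $\delta_n$.

\begin{assumption}\label{a_smooth}
For large $n$, ${\cal B}_n\subset\Delta$ and $\hat g$ is continuously differentiable on ${\cal B}_n$. There are bounded nonrandom matrices $J_n$ and $\Sigma_n$, where $\Sigma_n$ is positive semidefinite with diagonal bounded away from zero, such that under $P_n$:
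\begin{enumerate}
\item[(i)] $\sqrt n\,(\hat g(\delta_n)-g_{P_n}(\delta_n))\Longrightarrow N(0,\Sigma)$ along any subsequence with $\Sigma_n\to\Sigma$;
\item[(ii)] $\sup_{\delta\in{\cal B}_n}\|\hat\Sigma(\delta)-\Sigma_n\|\pto0$;
\item[(iii)] $\sup_{\delta\in{\cal B}_n}\|\hat J(\delta)-J_n\|\big/\big(n^{-1/2}+\|\delta-\delta_n\|\big)=O_p(1)$.
\end{enumerate}
\end{assumption}

Condition (iii) holds if the sample Jacobian is root-$n$ consistent at $\delta_n$ and has a Lipschitz constant that is bounded in probability. The assumption keeps $\delta_n$ away from the boundary of $\Delta$. It does not restrict the rank of $J_n$, the angles between the constraints, the rank of $\Sigma_n$, or the rate at which violations grow away from the identified set.

\begin{theorem}\label{t_valid}
Suppose that Assumption~\ref{a_tune} holds. Let ${\cal P}_0$ be a class of distributions, each with a point $\delta_P$ such that $g_P(\delta_P)\le0$. Suppose that $(P_n,\delta_{P_n})$ satisfies Assumption~\ref{a_smooth} for every sequence $P_n\in{\cal P}_0$. Then\footnote{If the acceptance event is not measurable, read its probability as an inner probability.}
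\[
\liminf_{n\to\infty}\ \inf_{P\in{\cal P}_0}P\{\text{the test }(\ref{e_test})\text{ accepts}\}\ge1-\alpha .
\]
\end{theorem}

The rank of the Jacobian need not be estimated consistently. Selecting too many moments or too few singular vectors only makes the test more conservative.

\subsection{Efficiency at Regular Points}\label{ss_power}

In a nondegenerate problem, an endpoint of the identified set for a scalar parameter is often a vertex at which $d+1$ inequalities bind. The following assumption describes such a point and local departures from it.

\begin{assumption}\label{a_reg}
Assumption~\ref{a_smooth} holds with $J_n\to J$ and $\Sigma_n\to DRD$, where $D$ is diagonal and positive and $R$ is a correlation matrix. Put $H=D^{-1}J$. For a set $S$ with $d+1$ elements:
\begin{enumerate}
\item[(i)] $[\sqrt n\,D^{-1}g_{P_n}(\delta_n)]_S\to b$, and $\limsup_n g_{P_n,i}(\delta_n)<0$ for $i\notin S$;
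\item[(ii)] $H_S$ has rank $d$, and $x'H_S=0$ for a vector $x$ with strictly positive entries that sum to one; moreover $\sigma_x=(x'R_Sx)^{1/2}\ge s_0$;
\item[(iii)] $\inf_{\delta\in\Delta\setminus{\cal B}_n}\max_it_i(\delta)\pto\infty$.
\end{enumerate}
\end{assumption}

Condition (iii) excludes a second solution of the inequalities away from $\delta_n$.

\begin{theorem}\label{t_power}
Under Assumptions~\ref{a_tune} and~\ref{a_reg}, the rejection probability of the test (\ref{e_test}) converges to
\[
\Phi\big(x'b/\sigma_x-z_\alpha\big).
\]
For $x'b>0$ this is the largest power of any level-$\alpha$ test in the limit problem, in which $Y\sim N(b,R_S)$ is observed and the null hypothesis is that $b+H_Sh\le0$ for some $h$.
\end{theorem}

On the boundary of the null hypothesis, $x'b=0$ and the limit is exactly $\alpha$.

\section{Extensions}\label{s_ext}

We consider (i) moments that are not jointly normal, (ii) an exactly least favorable design for convex losses, and (iii) coefficients that are as noisy as the moments.

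\medskip\noindent{\bf Arbitrary Dependence.} Lemma~\ref{l_avg} is deterministic, so it also applies when only marginal distributions are known.

\begin{theorem}\label{t_dep}
Let $m=k-\dim A\ge1$, and let the coordinates of $Z$ be arbitrarily dependent.
\begin{enumerate}
\item[(i)] If $\E e^{\lambda Z_i}\le e^{\lambda^2/2}$ for all $i$ and $\lambda>0$, then $P\{\eta_A(Z)>u\}\le me^{-u^2/2}$ for all $u>0$.
\item[(ii)] If each $Z_i$ is $N(0,1)$, then $P\{\eta_A(Z)>\bar c_m\}\le\alpha$, where $\bar c_m=(m/\alpha)\varphi(z_{\alpha/m})$. No smaller constant is valid for all $k$, all $A$ of codimension $m$, and all such joint distributions.
\end{enumerate}
\end{theorem}

Part (i) gives finite-sample tests for bounded moments and known coefficients, with no restriction on $k$.

\medskip\noindent{\bf Convex Losses.} Let $m\ge2$, let $\xi_1,\ldots,\xi_m$ be independent $N(0,1)$ with average $\bar\xi$, and put $M_m=\sqrt{m/(m-1)}\max_i(\xi_i-\bar\xi)$. Mulgund (2026, Theorem 1.1) proves that the maximum of any $m$ jointly normal variables with zero means and unit variances is stochastically dominated by $M_m$. Apply this to each set $I_v$ in Lemma~\ref{l_avg}, repeating an index if $|I_v|<m$. If $Z\sim N(0,R)$ and ${\cal X}_A$ is non-empty, Jensen's inequality yields
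\[
\E\,\ell(\eta_A(Z))\le\E\,\ell(M_m)\qquad\text{for every nondecreasing convex }\ell .
\]
Equality holds if $A$ is spanned by the last $k-m$ coordinate vectors and the first $m$ coordinates of $Z$ have common correlation $-1/(m-1)$.

\medskip\noindent{\bf Weakly Identified Coefficients.} Consider a homogeneous system, such as a set of sign restrictions on a unit vector $q\in\R^{d+1}$. Under a Kronecker covariance structure, the conditioning argument familiar from subvector Anderson--Rubin tests gives the full correction without any threshold on singular values.

\begin{theorem}\label{t_weak}
Let $\hat\Gamma=\Gamma+U$ be $k\times(d+1)$, with $k>d$. Let the columns of $U$ be independent $N(0,R)$, where $R$ is a nonsingular correlation matrix. If $\Gamma q_0\le0$ for some unit vector $q_0$, then
\[
P\Big\{\min_{\|q\|=1}\max_i\,[\hat\Gamma q]_i\ge c_{k-d}\Big\}\le\alpha .
\]
\end{theorem}

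\section{Numerical Illustration}\label{s_num}

For $\alpha=0.10$, $0.05$, and $0.01$, the constant $\beta$ is approximately $0.246$, $0.1255$, and $0.0258$. The lower bounds in Theorem~\ref{t_gauss}(ii) are $0.086$, $0.045$, and $0.0094$.

Table~\ref{tab} compares $c_m$ with $\Phi^{-1}((1-\alpha)^{1/m})$, the quantile for $m$ independent moments. No critical value that is valid for all designs can be below that quantile. With $k=1000$ inequalities and $990$ effective nuisance parameters, the usual Bonferroni value is $3.89$. The corrected value is $2.59$, and nothing below $2.56$ is possible.

\begin{table}[h]
\caption{Critical Values at the 5\% Level}\label{tab}
\begin{center}
\begin{tabular}{lccccc}\hline\hline
$m$ & 1 & 2 & 5 & 10 & 100\\\hline
$c_m$ & 1.64 & 1.97 & 2.34 & 2.59 & 3.30\\
Lower bound & 1.64 & 1.95 & 2.32 & 2.57 & 3.28\\\hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusion}\label{s_concl}

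Each effective nuisance parameter removes one inequality from the Bonferroni count, apart from a small explicit adjustment of the level, and no larger reduction holds for all designs. Since the reduction depends on the Jacobian only through its rank, it can be used when the Jacobian is estimated and the constraints are degenerate. The resulting test is uniformly valid and loses no local power at regular points. It remains open whether the level adjustment can be removed under joint normality.

\section*{References}
{\small
\begin{description}\itemsep0pt
\item Andrews, D.W.K. and G. Soares (2010): ``Inference for Parameters Defined by Moment Inequalities Using Generalized Moment Selection,'' {\em Econometrica}, 78.
\item Andrews, I., J. Roth, and A. Pakes (2023): ``Inference for Linear Conditional Moment Inequalities,'' {\em Review of Economic Studies}, 90.
\item Bai, Y., K. Ponomarev, A. Santos, A.M. Shaikh, M. Tabord-Meehan, and A. Torgovitsky (2026): ``Inference for Linear Systems with Unknown Coefficients,'' arXiv:2604.24904.
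\item Belloni, A., F. Bugni, and V. Chernozhukov (2018): ``Subvector Inference in Partially Identified Models with Many Moment Inequalities,'' working paper.
\item Budanova, S. and E. Mbakop (2026): ``Inference on Linear Programs via Feasibility Testing,'' arXiv:2610.25453.
\item Bugni, F., I. Canay, and X. Shi (2017): ``Inference for Subvectors and Other Functions of Partially Identified Parameters in Moment Inequality Models,'' {\em Quantitative Economics}, 8.
\item Chernozhukov, V., D. Chetverikov, and K. Kato (2019): ``Inference on Causal and Structural Parameters Using Many Moment Inequalities,'' {\em Review of Economic Studies}, 86.
\item Cox, G. and X. Shi (2023): ``Simple Adaptive Size-Exact Testing for Full-Vector and Subvector Inference in Moment Inequality Models,'' {\em Review of Economic Studies}, 90.
\item Cox, G., X. Shi, and Y. Shimizu (2025): ``Testing Inequalities Linear in Nuisance Parameters,'' working paper.
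\item D'Ariano, G.M., P. Lo Presti, and P. Perinotti (2005): ``Classical Randomness in Quantum Measurements,'' {\em Journal of Physics A}, 38.
\item Ehrhard, A. (1983): ``Sym\'etrisation dans l'espace de Gauss,'' {\em Mathematica Scandinavica}, 53.
\item Granziera, E., H.R. Moon, and F. Schorfheide (2018): ``Inference for VARs Identified with Sign Restrictions,'' {\em Quantitative Economics}, 9.
\item Guggenberger, P., F. Kleibergen, S. Mavroeidis, and L. Chen (2012): ``On the Asymptotic Sizes of Subset Anderson--Rubin and Lagrange Multiplier Tests in Linear Instrumental Variables Regression,'' {\em Econometrica}, 80.
\item Kaido, H., F. Molinari, and J. Stoye (2019): ``Confidence Intervals for Projections of Partially Identified Parameters,'' {\em Econometrica}, 87.
\item Kaido, H., F. Molinari, and J. Stoye (2022): ``Constraint Qualifications in Partial Identification,'' {\em Econometric Theory}, 38.
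\item Kwapie\'n, S. (1994): ``A Remark on the Median and the Expectation of Convex Functions of Gaussian Vectors,'' in {\em Probability in Banach Spaces 9}, Birkh\"auser.
\item Mulgund, A. (2026): ``Stochastic Domination of Gaussian Maxima by the Regular Simplex,'' arXiv:2609.28452.
\end{description}}

\clearpage
\appendix
\begin{center}{\Large\bf Technical Appendix}\end{center}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\noindent Section~\ref{app_main} proves the results stated in the text. It uses two lemmas that are established in Section~\ref{app_lem}.

\section{Proofs of Main Results}\label{app_main}

\subsection{Proof of Lemma~\ref{l_avg}}

Let $I$ be the set of indices $i$ such that $x_i>0$ for some $x\in{\cal X}_A$. Define
\[
\Lambda=\Big\{\lambda\in\R^I:\ \lambda\ge0,\ \sum_{i\in I}\lambda_ix_i=1\text{ for all }x\in{\cal X}_A\Big\}.
\]
This set contains $\iota$. It is bounded, since $\lambda_i\le1/x_i$ for any $x\in{\cal X}_A$ with $x_i>0$.

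Choose $x^1,\ldots,x^l\in{\cal X}_A$ that form a basis of the linear span of ${\cal X}_A$. Because ${\cal X}_A\subset A^\perp$, we have $l\le m$. Every $x\in{\cal X}_A$ is a linear combination of these vectors, and its coefficients sum to one because $\iota'x=\iota'x^j=1$. Thus $\Lambda$ is defined by $\lambda\ge0$ and $l$ linear equations. It is a polytope, and each of its vertices has between one and $m$ nonzero coordinates.

Write $\iota=\sum_v\pi_v\lambda^v$ as a convex combination of vertices, and let $I_v$ be the support of $\lambda^v$. For $x\in{\cal X}_A$, the numbers $\lambda_i^vx_i$, $i\in I_v$, are nonnegative and sum to one. Therefore
\[
x'y=\sum_v\pi_v\sum_{i\in I_v}\lambda^v_ix_iy_i\le\sum_v\pi_v\max_{i\in I_v}y_i .
\]
Maximize over $x$ and use (\ref{e_dual}). $\Box$

\medskip
By Jensen's inequality, the lemma implies the following. For every random vector $Y$ and every nonnegative, nondecreasing, convex function $\ell$,
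\begin{equation}\label{e_loss}
\E\,\ell(\eta_A(Y))\le\sum_v\pi_v\sum_{i\in I_v}\E\,\ell(Y_i)\le m\max_i\E\,\ell(Y_i).
\end{equation}

\subsection{Proof of Theorem~\ref{t_gauss}}

\noindent{\bf Part (i).} If ${\cal X}_A$ is empty, there is nothing to prove. Otherwise write $Z=R^{1/2}G$ with $G\sim N(0,I_k)$, let $B$ attain (\ref{e_s}), and put $Y=(R^{1/2}-B)G/\sigma$. Since $BG\in A$, we have $\eta_A(Z)=\sigma\eta_A(Y)$. Each $Y_i$ is centered normal with variance at most one, so $\E(Y_i-u)_+\le\E(\xi-u)_+$ for all $u$.

By (\ref{e_dual}), $\eta_A(Y)$ is a convex Lipschitz function of $G$. Let $\psi$ be the function associated with it in Lemma~\ref{l_ehr}, and take $u=z_{\beta/m}$. That lemma and (\ref{e_loss}) give
\[
\psi(z_\alpha)\le u+\frac m\beta\,\E(\xi-u)_+=u+\frac m\beta\big(\varphi(u)-u\bar\Phi(u)\big)=c_m .
\]

Suppose that $P\{\psi(\xi)\ge c_m\}>\alpha$. Then $\psi(w)\ge c_m\ge\psi(z_\alpha)$ for some $w<z_\alpha$. Since $\psi$ is convex and nondecreasing, it equals $c_m$ on $(-\infty,z_\alpha]$. Hence $\eta_A(Y)\ge c_m>0$ almost surely. This is impossible, because $\eta_A(Y)$ is continuous in $G$ and vanishes at $G=0$. Therefore $P\{\eta_A(Y)\ge c_m\}\le\alpha$.

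\medskip\noindent{\bf Part (ii).} The function $-\ln\bar\Phi$ is convex. Given $\xi>z_{\beta/m}$, the variable $\bar\Phi(\xi)$ is uniform on $(0,\beta/m)$. Jensen's inequality and (\ref{e_cm}) give
\[
-\ln\bar\Phi(c_m)\le1-\ln(\beta/m).
\]
Thus $\bar\Phi(c_m)\ge\beta/(em)$, which is the first claim. Let $R=I_k$, and let $A$ be spanned by the last $k-m$ coordinate vectors. Then $\eta_A(Z)=\max_{i\le m}Z_i$, and
\[
P\{\eta_A(Z)>c_m\}\ge1-\Big(1-\frac{\beta}{em}\Big)^m\ge1-e^{-\beta/e}.
\]
The upper bound is part (i).

As $\alpha\to0$, we have $w=z_\beta\to\infty$ and $z_\alpha=\varphi(w)/\bar\Phi(w)=w+1/w+O(w^{-3})$. It follows that $\alpha/\beta=\bar\Phi(z_\alpha)/\bar\Phi(w)\to1/e$, which proves the last claim. $\Box$

\subsection{Proof of Theorem~\ref{t_valid}}

Choose distributions $P_n$ and a subsequence along which the acceptance probability converges to the limit inferior in the theorem. It suffices to bound this limit along a further subsequence, which we still index by $n$. Write $\delta_n=\delta_{P_n}$, let $D_n$ be the diagonal matrix of standard deviations of $\Sigma_n$, and define
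\[
H_n=D_n^{-1}J_n,\qquad\mu_n=\sqrt n\,D_n^{-1}g_{P_n}(\delta_n)\le0,\qquad Z_n=\sqrt n\,D_n^{-1}\hat g(\delta_n)-\mu_n .
\]

\noindent{\bf Step 1: Choosing the subsequence.} We may assume that $\Sigma_n$ converges, so that $Z_n\Longrightarrow Z\sim N(0,R)$ for a correlation matrix $R$. We may also assume that $\mu_{n,i}/\kappa_n\to\nu_i\in[-\infty,0]$ for each $i$. Let $S=\{i:\nu_i=0\}$. If $S$ is empty, then $\max_it_i(\delta_n)\pto-\infty$, and the acceptance probability tends to one because $\hat c\ge0$. Suppose from now on that $S$ is non-empty.

Take a singular value decomposition $H_{n,S}=\sum_j\rho_{nj}u_{nj}v_{nj}'$, with the $\rho_{nj}$ in decreasing order. We may assume that $u_{nj}\to u_j$ and that each $\rho_{nj}/\tau_n$ has a limit in $[0,\infty]$. Let $r$ be the number of positive limits, and define
\[
A_n=\mathrm{span}\{u_{nj}:j\le r\},\qquad A=\mathrm{span}\{u_j:j\le r\},\qquad m=|S|-r .
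\]
Then $\dim A=r$ and $\Pi_{A_n}\to\Pi_A$. For large $n$ the matrix $H_n^+=\sum_{j\le r}\rho_{nj}u_{nj}v_{nj}'$ has range $A_n$, and $\|H_{n,S}-H_n^+\|=o(\tau_n)$. Put $\sigma=\max\{s(A,R_S),s_0\}$.

\medskip\noindent{\bf Step 2: Every shift in $A$ can be realized.} Fix $a\in A$ and define the nonrandom vectors
\[
h_n=-\sum_{j\le r}\frac{u_j'a}{\rho_{nj}}\,v_{nj},\qquad\delta_n(a)=\delta_n+h_n/\sqrt n .
\]
Then $\|h_n\|=O(1/\tau_n)$ and $H_{n,S}h_n\to-a$. By Assumption~\ref{a_tune}, $\delta_n(a)\in{\cal B}_n$ for large $n$. Integrating Assumption~\ref{a_smooth}(iii) along the segment from $\delta_n$ to $\delta_n(a)$ gives
\[
\sqrt n\,\big(\hat g(\delta_n(a))-\hat g(\delta_n)\big)=J_nh_n+O_p\big(n^{-1/2}\tau_n^{-2}\big)=J_nh_n+o_p(1).
\]
The diagonal matrix $F_n=\hat D^{-1}(\delta_n(a))D_n$ converges in probability to $I_k$, and
\[
t(\delta_n(a))=F_n\big(\mu_n+Z_n+H_nh_n+o_p(1)\big).
\]
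Since $\|H_nh_n\|=O(1/\tau_n)=o(\kappa_n)$, we obtain $t_i(\delta_n(a))/\kappa_n\pto\nu_i$ for every $i$. With probability tending to one, therefore, $S\subset\hat S(\delta_n(a))$ and $t_i(\delta_n(a))<0$ for all $i\notin S$. Because $\mu_n\le0$, we also have
\begin{equation}\label{e_tbound}
t_i(\delta_n(a))\le Z_{n,i}-a_i+o_p(1)\qquad\text{for }i\in S .
\end{equation}

\medskip\noindent{\bf Step 3: Bounding the critical value from below.} We show that
\begin{equation}\label{e_cbound}
\hat c(\delta_n(a))\ge\sigma c_m-o_p(1).
\end{equation}
Evaluate all estimators at $\delta_n(a)$, put $\hat H=\hat D^{-1}\hat J$, and work on the event $S\subset\hat S$. Assumption~\ref{a_smooth}(iii) gives $\|\hat J-J_n\|=O_p(n^{-1/2}\tau_n^{-1})=o_p(\tau_n)$. Hence
\begin{equation}\label{e_Hhat}
\hat H_S=F_{n,S}H_n^++E_n,\qquad\|E_n\|=o_p(\tau_n).
\end{equation}

\noindent{\em The count.} By (\ref{e_Hhat}), $\hat H_{\hat S}$ lies within distance $\|E_n\|$ of a matrix of rank at most $r+|\hat S|-|S|$. When $\|E_n\|<\tau_n$, at most that many of its singular values are as large as $\tau_n$. So $\hat m\ge m$, and hence $c_{\hat m}\ge c_m$, with probability tending to one.

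\smallskip\noindent{\em The scale.} Any $w\in\hat A$ can be written as $w=\hat H_{\hat S}h$ with $\|h\|\le\|w\|/\tau_n$. By (\ref{e_Hhat}), $F_{n,S}^{-1}(w_S-E_nh)\in A_n$. Since $F_n\pto I_k$ and $\Pi_{A_n}\to\Pi_A$, there is an $\epsilon_n=o_p(1)$ such that
\begin{equation}\label{e_close}
\|(I-\Pi_A)w_S\|\le\epsilon_n\|w\|\qquad\text{for all }w\in\hat A .
\end{equation}
Let $\hat B$ attain $\hat s=s(\hat A,\hat R_{\hat S})\le1$. The rows of $\hat R_{\hat S}^{1/2}$ have unit length, so the Frobenius norm of $\hat B$ is at most $2\sqrt k$. Let $C$ consist of the rows of $\hat R_{\hat S}^{1/2}$ with indices in $S$, so that $CC'=\hat R_S$. Applying (\ref{e_close}) to each column of $\hat B$ shows that every row of $C-\Pi_A\hat B_S$ has length at most $\hat s+2\sqrt k\,\epsilon_n$. Since $\hat R_S\pto R_S$, parts (i) and (ii) of Lemma~\ref{l_s} give
\[
s(A,R_S)\le s(A,\hat R_S)+o_p(1)\le\hat s+o_p(1).
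\]
Together with the bound on the count, this proves (\ref{e_cbound}).

\medskip\noindent{\bf Step 4: The acceptance probability.} Let $a^1,a^2,\ldots$ be dense in $A$. Fix an integer $L$ and $\epsilon>0$, and apply Steps 2 and 3 to $a^1,\ldots,a^L$. By (\ref{e_tbound}) and (\ref{e_cbound}), outside an event whose probability tends to zero, the test accepts whenever
\[
\min_{l\le L}\max_{i\in S}\,(Z_{n,i}-a_i^l)<\sigma c_m-\epsilon .
\]
This inequality defines an open set of values of $Z_n$. By the portmanteau theorem, the limit of the acceptance probability is at least the probability that $Z$ lies in this set. Letting $L\to\infty$ and $\epsilon\downarrow0$ gives the lower bound $P\{\eta_A(Z_S)<\sigma c_m\}$. If $m\ge1$, this is at least $1-\alpha$ by Theorem~\ref{t_gauss}(i). If $m=0$, then $\eta_A=-\infty$ and it equals one. $\Box$

\subsection{Proof of Theorem~\ref{t_power}}

If $H_Sh\le0$, then $x'H_Sh=0$ and the strict positivity of $x$ force $H_Sh=0$, and hence $h=0$. By compactness of the unit sphere, there is a $\gamma>0$ such that $\max_{i\in S}[Hh]_i\ge\gamma\|h\|$ for all $h$.

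Let $Y_n=[\sqrt n\,D^{-1}\hat g(\delta_n)]_S$, so that $Y_n\Longrightarrow Y\sim N(b,R_S)$. By Assumption~\ref{a_smooth}(ii)--(iii), uniformly over $\delta=\delta_n+h/\sqrt n\in{\cal B}_n$,
\begin{equation}\label{e_lin}
t_S(\delta)=Y_n+H_Sh+o_p(1)(1+\|h\|).
\end{equation}
We always have $\hat c\le c_k$. By (\ref{e_lin}) and Assumption~\ref{a_reg}(iii), the probability that some $\delta$ with $\|h\|>M$ satisfies the inequality in (\ref{e_test}) therefore tends to zero as first $n\to\infty$ and then $M\to\infty$.

Fix $M$. With probability tending to one, the following statements hold for all $\|h\|\le M$. First, $\hat S=S$, because $\kappa_n\to\infty$ and $\kappa_n/\sqrt n\to0$. Second, $\dim\hat A=d$ and $\hat m=1$, because $H_S$ has rank $d$ and $\tau_n\to0$. Third, the normal vector of $\hat A$ whose entries sum to one is uniformly close to $x$, and hence positive. Lemma~\ref{l_s}(iii) now gives $\hat c\pto\sigma_xz_\alpha$, uniformly over $\|h\|\le M$.

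For every $h$ we have $\max_i[Y_n+H_Sh]_i\ge x'Y_n$. The range of $H_S$ is $x^\perp$, so the equation $H_Sh=\iota x'Y_n-Y_n$ has a solution. This solution is $O_p(1)$ and attains the bound. Letting $n\to\infty$ and then $M\to\infty$, the rejection probability converges to
\[
P\{x'Y>\sigma_xz_\alpha\}=\Phi(x'b/\sigma_x-z_\alpha).
\]

By (\ref{e_dual}), the null hypothesis of the limit problem is $x'b\le0$. If $x'b>0$, the mean $b-R_Sx\,(x'b)/\sigma_x^2$ belongs to the null hypothesis. The likelihood ratio of $b$ against this mean is an increasing function of $x'Y$. The Neyman--Pearson lemma gives the optimality claim. $\Box$

\subsection{Proof of Theorem~\ref{t_dep}}

The upper bounds are trivial if ${\cal X}_A$ is empty. Otherwise apply (\ref{e_loss}) and Markov's inequality. The choice $\ell(w)=e^{uw}$ gives part (i). The choice $\ell(w)=(w-z_{\alpha/m})_+$ gives the bound in part (ii), because $m\,\E(\xi-z_{\alpha/m})_+=\alpha(\bar c_m-z_{\alpha/m})$.

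Now let $c<\bar c_m$. Choose $\alpha'\in(\alpha,1)$ such that $u=z_{\alpha'/m}$ satisfies $\E[\xi\mid\xi>u]>c$. Divide $k=mN$ coordinates into $m$ groups of size $N$. Let $A$ consist of the vectors that sum to zero within each group, so that $\eta_A$ is the largest group average.

Take $m$ disjoint events of probability $\alpha'/m$ each. On the $j$th event, draw the coordinates of group $j$ independently from the law of $\xi$ given $\xi>u$. On its complement, draw them independently from the law of $\xi$ given $\xi\le u$. Every coordinate is then $N(0,1)$. The law of large numbers gives $\liminf_{N\to\infty}P\{\eta_A(Z)>c\}\ge\alpha'>\alpha$. $\Box$

\subsection{Proof of Theorem~\ref{t_weak}}

Complete $q_0$ to an orthogonal matrix $[q_0,Q]$. Then $Z=Uq_0\sim N(0,R)$ is independent of $\hat\Gamma Q$. Since $R$ is nonsingular, the range $A$ of $\hat\Gamma Q$ has dimension $d$ almost surely. Apply Theorem~\ref{t_gauss}(i) conditionally on $\hat\Gamma Q$. With probability at least $1-\alpha$, there is a vector $w$ such that
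\[
\max_i\,[\hat\Gamma(q_0-Qw)]_i\le\max_i\,[Z-\hat\Gamma Qw]_i<c_{k-d}.
\]
Because $\|q_0-Qw\|\ge1$ and $c_{k-d}>0$, the left-hand side stays below $c_{k-d}$ when $q_0-Qw$ is rescaled to unit length. $\Box$

\section{Auxiliary Lemmas}\label{app_lem}

We use Ehrhard's (1983) inequality in the following form. If $G$ is a standard normal vector, $K_1$ and $K_2$ are closed convex sets of positive probability, and $0<\lambda<1$, then
\[
\Phi^{-1}\big(P\{G\in\lambda K_1+(1-\lambda)K_2\}\big)\ge\lambda\,\Phi^{-1}\big(P\{G\in K_1\}\big)+(1-\lambda)\,\Phi^{-1}\big(P\{G\in K_2\}\big).
\]

\begin{lemma}\label{l_ehr}
Let $f$ be convex and Lipschitz, and let $G$ be standard normal. There is a convex nondecreasing function $\psi$ such that $f(G)$ and $\psi(\xi)$ have the same distribution. For every $u\in\R$,
\[
\psi(z_\alpha)\le u+\E(f(G)-u)_+/\beta .
\]
\end{lemma}

\noindent{\bf Proof.} Define $\psi(w)=\min\{y:P\{f(G)\le y\}\ge\Phi(w)\}$. This function is nondecreasing, and $\psi(\xi)$ has the distribution of $f(G)$.

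Given $w_1$ and $w_2$, put $K_j=\{f\le\psi(w_j)\}$. By convexity, $f\le\lambda\psi(w_1)+(1-\lambda)\psi(w_2)$ on the set $\lambda K_1+(1-\lambda)K_2$. By Ehrhard's inequality, this set has probability at least $\Phi(\lambda w_1+(1-\lambda)w_2)$. Hence $\psi$ is convex.

The definition of $\beta$ says that $z_\alpha=\E[\xi\mid\xi>z_\beta]$. Jensen's inequality gives
\[
\psi(z_\alpha)\le\E[\psi(\xi)\mid\xi>z_\beta]\le u+\E(\psi(\xi)-u)_+/\beta.\qquad\Box
\]

\begin{lemma}\label{l_s}
The function $s$ in (\ref{e_s}) has the following properties.
\begin{enumerate}
\item[(i)] Let $C$ be $k\times l$ with $l\ge k$ and $CC'=R$. If $B$ is $k\times l$ with columns in $A$, then $s(A,R)$ is at most the largest row length of $C-B$.
\item[(ii)] $|s(A,R_1)-s(A,R_2)|\le\|R_1^{1/2}-R_2^{1/2}\|$.
\item[(iii)] If $A=x^\perp$ with $x\ge0$ and $\iota'x=1$, then $s(A,R)=(x'Rx)^{1/2}$.
\end{enumerate}
\end{lemma}

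\noindent{\bf Proof.} (i) The polar decomposition gives $C=R^{1/2}O$ with $OO'=I_k$. Then $(C-B)O'=R^{1/2}-BO'$. The columns of $BO'$ lie in $A$, and multiplication by $O'$ on the right does not lengthen any row.

(ii) Every row of $R_1^{1/2}-R_2^{1/2}$ has length at most the spectral norm of that matrix. The claim follows from the triangle inequality.

(iii) For any admissible $B$, the vector $x'R^{1/2}=x'(R^{1/2}-B)$ is an average of the rows of $R^{1/2}-B$. Hence $s(A,R)\ge(x'Rx)^{1/2}$. The matrix $B=R^{1/2}-\iota x'R^{1/2}$ satisfies $x'B=0$ and attains this bound. $\Box$

\end{document}
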